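\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Prym-Tyurin varieties via permutation lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective curve $Z$ with quotient
$\PP^1$, and let $H$ be a subgroup of $G$. Carocca, Lange, Rodr\'iguez and
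Rojas found a numerical condition on the branching under which certain
rational representations of $G$ cut out a Prym-Tyurin variety in the Jacobian
of $Z/H$. We give a short proof of their theorem, in its full generality, by
linear algebra in the permutation lattice $\ZZ[G/H]$. It needs neither Hecke
algebras, nor a fixed-point formula, nor Kanev's criterion.
\end{abstract}

\maketitle

\section{Introduction}

An abelian subvariety $P$ of a Jacobian $(JX,\Theta)$ is a {\it Prym-Tyurin
variety of exponent $q$} when it carries a principal polarization $\Xi$ with
$$
\Theta|_P = q\,\Xi .
$$
Jacobians have this property with $q=1$, and Prym varieties of \'etale double
coverings with $q=2$. For larger $q$ the usual tool is Kanev's criterion
(\cite{k1}, \cite[Theorem 12.9.1]{bl}): if an effective symmetric
correspondence without fixed points induces an endomorphism $\kappa$ of $JX$
with $(1-\kappa)^2=q(1-\kappa)$, then the image of $1-\kappa$ is a Prym-Tyurin
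variety of exponent $q$. Its proof rests on a study of the theta divisor.
Kanev \cite{k2} applied it to coverings of $\PP^1$ attached to minuscule
weights of Weyl groups. Lange and Rojas \cite{lr} treated absolutely
irreducible representations of finite groups with arbitrary branching, and
Carocca, Lange, Rodr\'iguez and Rojas \cite{clrr} passed to several rational
representations at once. Their main result is the subject of this paper.

To state it, let $\pi:Z\to\PP^1$ be a Galois covering with group $G$ and branch
points $y_1,\dots,y_s$, and let $G_i$ be the stabilizer of a point over $y_i$.
Let $H$ be a subgroup of $G$, with quotient map $\pi_H:Z\to X=Z/H$. Take
distinct nontrivial rational irreducible representations
$\cW_1,\dots,\cW_r$ of $G$, and a complex irreducible constituent $V_k$ of each
$\cW_k$. Assume that
\begin{itemize}
\item[(i)] the $V_k$ have a common dimension $n$ and a common character field $L$;
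\item[(ii)] $\dim V_k^H=1$ for all $k$;
\item[(iii)] for each subgroup $H'\supsetneq H$, some $V_k^{H'}$ is zero.
\end{itemize}
Define integer-valued functions $\chi$ and $\beta$ on $G$, and numbers $b$ and $q$, by
\begin{gather*}
\chi=\sum_{k=1}^r\tr_{L/\QQ}\chi_{V_k},\qquad
\beta(g)=\sum_{h\in H}\chi(hg^{-1}),\\
b=\gcd\{\beta(1)-\beta(g)\mid g\in G\},\qquad q=\frac{|G|}{b\,n}.
\end{gather*}
The function $\beta$ is constant on the double cosets of $H$, and its values
are the integers $b_i$ of \cite{clrr}. The correspondence
$$
\oD(\pi_H(z))=\sum_{Hg\in H\backslash G}\beta(g)\,\pi_H(gz)
$$
induces an endomorphism $\delta$ of $JX$, whose image is denoted by $P_{\oD}$.

\begin{main}[{\cite[Theorem 4.8]{clrr}}]
Suppose that {\rm (i)--(iii)} hold and that
\begin{equation}\label{eq:main}
\sum_{i=1}^s\Big(q\,[L:\QQ]\sum_{k=1}^r\big(\dim V_k-\dim V_k^{G_i}\big)
-\big([G:H]-|H\backslash G/G_i|\big)\Big)=0 .
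\end{equation}
Then $q$ is a positive integer, and $P_{\oD}\subset JX$ is a Prym-Tyurin
variety of exponent $q$.
\end{main}

Collecting the terms with conjugate $G_i$ turns \eqref{eq:main} into the
condition on the geometric signature given in \cite{clrr}.

The original proof has three stages. An effective correspondence satisfying the
quadratic equation is built from idempotents of the Hecke algebra. Its fixed
points are counted by combining the Lefschetz formula with the genus and
dimension formulas of \cite{R} and the decomposition results of \cite{caro}.
Finally the polarization is supplied by Kanev's criterion. Later work such as
\cite{clrr2} and \cite{adfio} also obtains its principal polarizations from
this theorem or from the criterion.

The proof below uses none of these results. We regard $\oD/b$ as the operator
$N=qe$ on $\QQ[G/H]$, where $e$ is an orthogonal projection. Then
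\eqref{eq:main} is the case of equality in a one-line trace estimate. It says
that $N(x-y)$ has the smallest length allowed by integrality whenever the sheets
$x$ and $y$ come together over a branch point. The reflections in these short
vectors permute the sheets. From this we deduce that $N$ maps $H_1(X,\ZZ)$ onto
$H_1(P_{\oD},\ZZ)$, and Poincar\'e duality gives the Theorem. Apart from the
basic facts on characters, coverings and polarized complex tori, we quote only
that a finite reflection group is generated by simple reflections.

Several ingredients come from earlier work. Labelling the sheets by an orbit of
weights, and measuring their mutual position by the integers $d(x,y)$ of
Section \ref{S:2}, is Kanev's idea \cite{k2}; we follow the accounts in
\cite[Section 1]{kl} and \cite[Section 3]{lr}. For one absolutely irreducible
representation, the left side of \eqref{eq:main} and its meaning at each branch
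point appear in \cite[Proposition 4.2 and Remark 4.3]{lr}. Describing the
lattice of a Prym variety by monodromy is a standard method (see for instance
\cite{dp}), and the closing duality argument is standard too (compare
\cite[Section 12.1]{bl}). For certain Weyl group coverings, polarization types
are computed by other means in \cite{kl} and \cite{lp}. Our contribution is the
direct passage from \eqref{eq:main} to the integral statements of Lemma
\ref{lem:local} and Propositions \ref{prop:global} and \ref{prop:onto}.

Section \ref{S:2} proves what we need about permutation lattices. Section
\ref{S:3} expresses $H_1(X,\ZZ)$ and $\oD$ in these terms. In Section \ref{S:4}
we finish the proof and then relate it to Kanev's construction. Section
\ref{S:5} gives an example.

All curves are smooth, projective and connected, over an algebraically closed
field of characteristic $0$.

\section{Algebraic preliminaries}\label{S:2}

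\subsection{The permutation lattice}
Let $G$ be a finite group with generators $g_1,\dots,g_s$, acting transitively
on a set $\Omega$. Let $M$ be the lattice with orthonormal basis $\Omega$, and
write $w(x)=(w,x)$ for the coordinates of $w\in M_\QQ=M\otimes\QQ$. Let
$M_0\subset M$ consist of the vectors with coordinate sum zero, and put
$$
B_i=(1-g_i)M=\{w\in M\mid w\text{ has sum zero on every cycle of }g_i\}.
$$
Fixed points count as cycles, and $c(g_i)$ denotes the number of cycles of $g_i$.

Fix a $G$-stable subspace $W\neq0$ of $M_0\otimes\QQ$ and a rational number
$q>0$. Let $e$ be the orthogonal projection of $M_\QQ$ onto $W$, and put $N=qe$.
Since $N$ commutes with $G$, the number $(Nx,x)$ is the same for all
$x\in\Omega$. Hence
$$
d(x,y):=(Nx,x)-(Nx,y)=\frac1{2q}\,\|Nx-Ny\|^2 .
$$

\begin{hyp}\label{hyp}\leavevmode
\begin{itemize}
\item[a)] $d(x,y)$ is a positive integer for all $x\ne y$ in $\Omega$.
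\item[b)] $\sum_{i=1}^s q\,(\dim W-\dim W^{g_i})=\sum_{i=1}^s(|\Omega|-c(g_i))$.
\end{itemize}
\end{hyp}

The coordinate of $N(x-y)$ at $z$ is $d(y,z)-d(x,z)$. So a) implies
$NM_0\subset M_0$. In particular $q$ is an integer, being a rational eigenvalue
of an endomorphism of a lattice. Moreover
\begin{equation}\label{eq:NB}
NB_i\subset M\cap(1-g_i)M_\QQ=B_i .
\end{equation}

\begin{lem}\label{lem:trace}
Assume {\rm a)}. Then {\rm b)} holds if and only if $d(x,y)=1$ whenever
$x\neq y$ lie in a common cycle of some $g_i$.
\end{lem}

\begin{proof}
Let $p$ be the average of the powers of $g_i$. It sends $x$ to the barycentre of
its cycle $O_x$, and $e(1-p)$ is a projection of rank $\dim W-\dim W^{g_i}$.
Therefore
\begin{align*}
q\,(\dim W-\dim W^{g_i})=\tr\big(N(1-p)\big)
&=\sum_{x\in\Omega}\frac1{|O_x|}\sum_{y\in O_x}d(x,y)\\
&\geq\sum_{x\in\Omega}\frac{|O_x|-1}{|O_x|}=|\Omega|-c(g_i).
\end{align*}
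Condition b) says that equality holds for every $i$.
\end{proof}

\subsection{Roots}
For the rest of this section assume Hypothesis \ref{hyp}. An {\it $i$-root} is a
vector $\alpha=N(x-y)$ with $x\ne y$ in a common cycle of $g_i$. It lies in
$B_i\cap W$ by \eqref{eq:NB}, and $\|\alpha\|^2=2q$ by Lemma \ref{lem:trace}.
So the orthogonal reflection $s_\alpha$ of $W$ satisfies
\begin{equation}\label{eq:refl}
s_\alpha(Nz)=Nz-\alpha(z)\,\alpha\qquad\text{for all }z\in\Omega .
\end{equation}

\begin{lem}\label{lem:local}\leavevmode
\begin{itemize}
\item[(a)] $B_i\cap W=NB_i$.
\item[(b)] If $\alpha$ is an $i$-root and $x\in\Omega$, then $s_\alpha(Nx)=Ny$
for some $y$ in the $g_i$-cycle of $x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w\in B_i\cap W$ and $w(x)>0$. The $g_i$-cycle of $x$ contains a point $y$
with $w(y)<0$. Then $w(x)-w(y)\ge2$, and
\begin{equation}\label{eq:descent}
\|w-N(x-y)\|^2=\|w\|^2-2q\big(w(x)-w(y)\big)+2q\ \le\ \|w\|^2-2q .
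\end{equation}
Every nonzero $w\in B_i\cap W$ has a positive coordinate. So by induction on
$\|w\|^2$ it is a sum of $i$-roots, which with \eqref{eq:NB} gives (a).

In (b), take $y=x$ if $\alpha(x)=0$. Otherwise we may assume $\alpha(x)>0$,
replacing $\alpha$ by $-\alpha$ if necessary. For $w=\alpha$ the right side of
\eqref{eq:descent} is zero. Hence $\alpha=N(x-y)$ and $\alpha(x)=1$, and
\eqref{eq:refl} gives $s_\alpha(Nx)=Ny$.
\end{proof}

\subsection{The kernel of $N$}
We use the following textbook fact \cite[Theorems 1.3 and 1.5]{hu}. Let $\Phi$
be a finite set of nonzero vectors of equal length in a Euclidean space, with
$s_\alpha\Phi=\Phi$ for all $\alpha\in\Phi$. Then the group generated by these
$s_\alpha$ is already generated by the reflections in a linearly independent
subset of $\Phi$.

\begin{prop}\label{prop:global}
The lattice $U=M_0\cap\ker N$ satisfies $U=\sum_{i=1}^s(U\cap B_i)$.
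\end{prop}

\begin{proof}
Put $R=\sum_i(U\cap B_i)$. The group $M_0/R$ maps onto $M_0/U\simeq NM_0$, which
is free of rank $\dim W$. It suffices to show that $M_0/R$ can be generated by
$\dim W$ elements, for then this surjection is an isomorphism.

Let $\Sigma$ be the group generated by the reflections in the $i$-roots,
$1\le i\le s$. The vectors $Nx$, $x\in\Omega$, are distinct and span $W$, and
$\Sigma$ permutes them by Lemma \ref{lem:local}(b). So $\Sigma$ is finite, and
it acts on $\Omega$ and $M$ in such a way that $N:M\to W$ is equivariant. In
particular it preserves $U$. The reflection in a root $N(x-y)$ exchanges $x$ and
$y$. Thus each orbit of $\Sigma$ is stable under all the $g_i$, and $\Sigma$ is
transitive on $\Omega$.

For an $i$-root $\alpha$, Lemma \ref{lem:local}(b) and \eqref{eq:refl} give
$$
(1-s_\alpha)M\subset B_i\qquad\text{and}\qquad N(1-s_\alpha)M\subset\ZZ\alpha .
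$$
By the first inclusion, the kernel of $N$ on $(1-s_\alpha)M$ lies in $R$. By the
second, the image of $(1-s_\alpha)M$ in $M_0/R$ is therefore cyclic. Also
$(1-s_\alpha)R\subset U\cap B_i\subset R$, so $\Sigma$ preserves $R$. It follows
that $(1-t)M$ has cyclic image in $M_0/R$ for every conjugate
$t=\sigma s_\alpha\sigma^{-1}$ with $\sigma\in\Sigma$, since
$(1-t)M=\sigma(1-s_\alpha)M$.

Now apply the fact above to the set $\Phi\subset W\otimes\RR$ of all
$\Sigma$-translates of the $i$-roots, $1\le i\le s$. It shows that $\Sigma$ is
generated by at most $\dim W$ such conjugates $t_j$. By transitivity
$M_0=\sum_j(1-t_j)M$. So $M_0/R$ is a sum of at most $\dim W$ cyclic groups.
\end{proof}

\section{The correspondence}\label{S:3}

\subsection{The set up}\label{ss:setup}
We return to the situation of the Theorem and take $\Omega=G/H$. We may work over
$\CC$. Indeed, the data are defined over a countable algebraically closed field,
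which embeds in $\CC$. The claim is that $\Theta$ has type $(q,\dots,q)$ on
$P_{\oD}$, and this is unaffected by extensions of algebraically closed fields.

Join an unbranched point $y_0\in\PP^1$ to the branch points $y_i$ by simple arcs
$c_i$ which meet only at $y_0$. Let $\ell_i$ be the loop that runs along $c_i$,
once around $y_i$, and back. The complement of the arcs is an open disc, and we
choose the numbering so that $\ell_1,\dots,\ell_s$ in succession follow its
boundary. Fix $z_0\in\pi^{-1}(y_0)$ and let $\tilde c_i$ be the lift of $c_i$
starting at $z_0$. Define $g_i\in G$ by requiring that the lift of $\ell_i$
starting at $z_0$ ends at $g_i^{-1}z_0$. The $g_i$ generate $G$, and
$\langle g_i\rangle$ is conjugate to $G_i$.

Identify $x=gH\in\Omega$ with the point $\pi_H(g^{-1}z_0)$ of $X$. The lift of
$\ell_i$ starting at $x$ then ends at $g_ix$. The lifts
$[i,x]=\pi_H(g^{-1}\tilde c_i)$ of the arcs are the edges of a cell
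decomposition of $X$, whose $2$-cells are the lifts of the disc. We write the
$1$-chain $\sum_{i,x}v_i(x)[i,x]$ as $(v_1,\dots,v_s)\in M^s$.

The edge $[i,x]$ starts at $x$ and ends at the point over $y_i$ corresponding to
the $g_i$-cycle of $x$. The $2$-cells are indexed by $x\in\Omega$ and have
boundaries $\sum_i([i,x_{i-1}]-[i,x_i])$, where $x_0=x$ and $x_i=g_ix_{i-1}$.
Consequently
\begin{equation}\label{eq:H1}
\Lambda:=H_1(X,\ZZ)=
\Big\{v\in B_1\oplus\dots\oplus B_s\ \Big|\ \sum_i v_i=0\Big\}\Big/\,\partial M,
\end{equation}
where for $f\in M_\QQ$ we put $f_0=f$, $f_i=g_if_{i-1}$ and
$$
\partial f=(f_0-f_1,\ f_1-f_2,\ \dots,\ f_{s-1}-f_s).
$$

\subsection{The correspondence as a projection}
The character $\chi$ is rational, so $\chi(g^{-1})=\chi(g)$. Hence $\beta(g)$ is
the sum of $\chi$ over $gH$, and also over $Hg$. The element
$$
e=\frac n{|G|}\sum_{g\in G}\chi(g)\,g\ \in\ \QQ[G]
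$$
is the sum of the central idempotents of the $V_k$ and their Galois conjugates.
Being invariant under $g\mapsto g^{-1}$, it is self-adjoint for every
$G$-invariant bilinear form. So it acts on $M_\QQ$ as the orthogonal projection
onto $W:=eM_\QQ$. By (ii) and Frobenius reciprocity, each $V_k$, and hence each
of its conjugates, occurs once in $M\otimes\CC$. Thus $W$ has character $\chi$.
It has no trivial constituent, so $W\subset M_0\otimes\QQ$ and $H\neq G$.

\begin{lem}\label{lem:hyp}
We have $b>0$, and $W$ and $q$ satisfy Hypothesis \ref{hyp}.
\end{lem}

\begin{proof}
Let $x\in\Omega$ be the coset $H$. The vector $ex$ generates the $G$-module $W$,
so its component in each $V_k$ is nonzero. By (iii) its stabilizer is exactly
$H$. Since $(ex,gx)=\frac n{|G|}\beta(g)$, we get for $g\notin H$
$$
0<\tfrac12\|ex-gex\|^2=\frac n{|G|}\big(\beta(1)-\beta(g)\big).
$$
Hence $b>0$, and $d(x,gx)=(\beta(1)-\beta(g))/b$ is a positive integer. As $d$
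is $G$-invariant, this is a). Next, $\dim W=[L:\QQ]\sum_k\dim V_k$, and
averaging $\chi$ over $G_i$ gives $\dim W^{g_i}=[L:\QQ]\sum_k\dim V_k^{G_i}$.
Since $c(g_i)=|H\backslash G/G_i|$, condition b) is \eqref{eq:main}.
\end{proof}

In particular $q$ is a positive integer. As before we put $N=qe$, so that
$bN=\sum_g\chi(g)g$.

\begin{lem}\label{lem:action}
Let $e$ and $N$ act on $\Lambda\otimes\QQ$ componentwise, by means of
\eqref{eq:H1}. Then $N\Lambda\subset\Lambda$, the endomorphism $\delta$ acts on
$\Lambda$ as $bN$, and $N$ is self-adjoint for the intersection form $E$.
\end{lem}

\begin{proof}
The action is well defined because $e$ commutes with $\partial$, and
$N\Lambda\subset\Lambda$ by \eqref{eq:NB}. The map $\pi_{H*}$ identifies
$H_1(Z,\QQ)^H$ with $\Lambda\otimes\QQ$ and multiplies the intersection form by
$|H|$. Since $\oD(\pi_H(z))=\sum_{a\in G}\chi(a)\pi_H(az)$, the endomorphism
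$\delta$ corresponds to $\sum_a\chi(a)a$, and so it is self-adjoint. The chain
map induced by this central element sends the edge $[i,gH]$ to
$$
\sum_{a}\chi(a)\,\pi_H(ag^{-1}\tilde c_i)=\sum_a\chi(a)\,[i,ga^{-1}H]
=\sum_a\chi(a)\,[i,agH].
$$
So it acts as $bN$ on each component.
\end{proof}

\section{Prym varieties}\label{S:4}

\subsection{The lattice of $P_{\oD}$}
By Lemma \ref{lem:action}, $P_{\oD}$ is the subtorus of
$JX=(\Lambda\otimes\RR)/\Lambda$ with tangent space $e(\Lambda\otimes\RR)$. Its
lattice is therefore
$$
\Lambda_P=\{\gamma\in\Lambda\mid e\gamma=\gamma\}.
$$

\begin{prop}\label{prop:onto}
$\Lambda_P=N\Lambda$.
\end{prop}

\begin{proof}
Clearly $N\Lambda\subset\Lambda_P$. Let $\gamma\in\Lambda_P$ be represented by
$v=(v_1,\dots,v_s)$ as in \eqref{eq:H1}.

{\it Step 1: we may choose $v$ with all $v_i\in W$.} Since $e\gamma=\gamma$,
there is an $f\in M_\QQ$ with $v-ev=\partial f$, that is,
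\begin{equation}\label{eq:f}
(1-e)v_i=f_{i-1}-f_i=(1-g_i)f_{i-1}\qquad(1\le i\le s).
\end{equation}
We claim that $(f,U)\subset\ZZ$. As $eU=0$, the vectors of $(1-e)M$ have integral
scalar products with $U$. So \eqref{eq:f} gives
$(f_i,u)\equiv(f,u)\bmod\ZZ$ for all $i$ and all $u\in U$. Write
$v_i=(1-g_i)a_i$ with $a_i\in M$. By \eqref{eq:f} the vector $f_{i-1}-(1-e)a_i$
is fixed by $g_i$, hence orthogonal to $B_i$. Thus $(f_{i-1},u)$, and with it
$(f,u)$, is an integer for $u\in U\cap B_i$. The claim now follows from
Proposition \ref{prop:global}.

Since $M/U$ is torsion free, the linear form $(f,\cdot):U\to\ZZ$ extends to an
integral linear form on $M$. In other words, there is an $m\in M$ such that
$f-m$ lies in $U^\perp=W\oplus\QQ\mathbf 1$, where
$\mathbf 1=\sum_{x\in\Omega}x$. As $\partial\mathbf 1=0$, the representative
$v-\partial m=ev+\partial(f-m)$ of $\gamma$ has all its components in $W$.

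{\it Step 2: such a $v$ is the image of a cycle under $N$.} By Lemma
\ref{lem:local}(a) we have $v_i=Nw_i$ with $w_i\in B_i$. From $\sum v_i=0$ we get
$\sum w_i\in U$. By Proposition \ref{prop:global}, $\sum w_i=\sum u_i$ with
$u_i\in U\cap B_i$. Then $(w_1-u_1,\dots,w_s-u_s)$ is an integral cycle, and $N$
maps it to $v$.
\end{proof}

\subsection{Prym-Tyurin varieties}

\begin{proof}[Proof of the Theorem]
With the appropriate sign convention, $E$ is the Riemann form of $\Theta$. We
must show that $\frac1qE$ is integral and unimodular on $\Lambda_P$. By Lemma
\ref{lem:action},
$$
\tfrac1qE(N\lambda,\gamma)=E(\lambda,e\gamma)=E(\lambda,\gamma)
\qquad\text{for }\lambda\in\Lambda,\ \gamma\in\Lambda_P .
$$
Every element of $\Lambda_P$ has the form $N\lambda$ by Proposition
\ref{prop:onto}, so $\frac1qE$ is integral on $\Lambda_P$. Now $\Lambda_P$ is a
direct summand of $\Lambda$, and $E$ is unimodular on $\Lambda$. Hence every
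linear form $\Lambda_P\to\ZZ$ equals $E(\lambda,\cdot)=\frac1qE(N\lambda,\cdot)$
for some $\lambda\in\Lambda$. So $\frac1qE$ is unimodular on $\Lambda_P$, and it
is the Riemann form of a principal polarization $\Xi$ with
$\Theta|_{P_{\oD}}=q\,\Xi$.
\end{proof}

\begin{rem}\label{rem:general}
Conditions (i)--(iii) and \eqref{eq:main} served only to identify $\oD$ with a
multiple of $e$ and to verify Hypothesis \ref{hyp}. The same proof shows that
the image in $JX$ of any central idempotent $e\in\QQ[G]$ is a Prym-Tyurin variety
of exponent $q$, provided that $W=eM_\QQ$ is a nonzero subspace of
$M_0\otimes\QQ$ and that $W$ and $q$ satisfy Hypothesis \ref{hyp}.
\end{rem}

\subsection{Relation to Kanev's construction}
This subsection is not needed for the Theorem. The Kanev correspondence $\cK_X$
of \cite{clrr} joins two distinct points $x,y$ of an unramified fibre with
multiplicity $d(x,y)-1$. It can meet the diagonal only where two sheets come
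together, so Lemma \ref{lem:trace} shows directly that it has no fixed points.
Lemma \ref{lem:local} and Propositions \ref{prop:global} and \ref{prop:onto}
then take the place of Kanev's criterion. They use the map to $\PP^1$, and do
not reprove the criterion for arbitrary correspondences.

The argument also shows that the coverings in the Theorem always come from
minuscule weights, if one allows reducible root systems and branching that is not
simple.

\begin{prop}
Assume Hypothesis \ref{hyp}, and let $\Phi$ and $\Sigma$ be as in the proof of
Proposition \ref{prop:global}. Then $\Phi$ is a simply laced root system
spanning $W$, with Weyl group $\Sigma$. The vectors $Nx$ form one orbit of
minuscule weights, and $G$ acts on $W$ and on $\Omega$ through a subgroup of
$\Sigma$.
\end{prop}

\begin{proof}
For $\alpha\in\Phi$ we have $\frac1q(\alpha,\alpha)=2$, and
$\frac1q(Nx,\alpha)\in\{0,\pm1\}$ by the proof of Lemma \ref{lem:local}(b) and
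$\Sigma$-invariance. Each element of $\Phi$ is a difference $Nx-Ny$, and $\Phi$
spans $W$ because $\sum B_i=M_0$. As $\Sigma$ is transitive on $\Omega$, it
remains to show that each $g_i$ acts on $W$ as an element of $\Sigma$.

For a cycle $O$ of $g_i$, let $W_O$ be the span of the $N(x-y)$ with $x,y\in O$.
Suppose that $W_O$ is not orthogonal to $W_{O'}$. Then some
$\alpha=N(x-g_ix)$ with $x\in O$ has a nonzero coordinate on $O'$, so
$\alpha\in W_{O'}$ by \eqref{eq:refl} and Lemma \ref{lem:local}(b). The
translates of $\alpha$ under $\langle g_i\rangle$ span $W_O$. Hence
$W_O\subset W_{O'}$, and by symmetry the two are equal. So $W$ is the orthogonal
sum of $W^{g_i}$ and the distinct $W_O$. By Lemma \ref{lem:trace} the $Nx$ with
$x\in O$ form a regular simplex. Therefore $g_i$ acts on $W_O$ as a product of
reflections in its edges, which are $i$-roots.
\end{proof}

\section{An example}\label{S:5}

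Lemma \ref{lem:trace} allows one to check the hypotheses without computing
characters or double cosets. For $m\geq4$, let $G$ be the product of $S_m$ and
the Weyl group of type $D_m$, acting on
$\Omega=\{1,\dots,m\}\times\{\pm1,\dots,\pm m\}$. The reflection representation
of each factor occurs once in $M_\QQ$. Let $W$ be their sum and let $q=2m$. For
$x=(j,k)$ and $y=(j',k')$ we have, in terms of Kronecker symbols,
$$
(Nx,y)=\delta_{j,j'}-\tfrac1m+\delta_{k,k'}-\delta_{k,-k'},\qquad
d(x,y)=2-\delta_{j,j'}-\delta_{k,k'}+\delta_{k,-k'} .
$$
So Hypothesis \ref{hyp} a) holds, and $d(x,gx)\le1$ whenever $g$ is a reflection
in one of the two factors. By Lemma \ref{lem:trace} and Remark
\ref{rem:general}, every $G$-covering of $\PP^1$ whose local monodromies are such
reflections gives a Prym-Tyurin variety of exponent $2m$. The two
representations have dimensions $m-1$ and $m$, so this case lies outside
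condition (i).

\end{document}
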